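# Hunt's formula for central Lévy processes on free unitary quantum groups and free wreath products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cipriani, Franz and Kula classified the ad-invariant Lévy processes on $O_N^+$, using the commutativity of its character algebra. We classify them on every free unitary quantum group $U_F^+$ and on the quantum reflection groups $H_N^{s+}$, whose character algebras are free algebras. More generally, we determine them on free products and on free wreath products in terms of the factors. No Kac assumption is made. On $U_F^+$ the Lévy measure is replaced by a Hilbert space contraction with two vectors, and we show that the classical form "diffusion plus compensated jumps" fails there.

## 1. Introduction

### Previous results

Cipriani, Franz and Kula [CFK] identified the translation invariant Markov semigroups on a compact quantum group with Lévy processes, hence with generating functionals. Their Theorem 10.2 classifies the ad-invariant, or *central*, generating functionals on $O_N^+$. On polynomials in the fundamental character $\chi$ they are given by the Hunt formula

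$$
\phi(p(\chi))=-b\,p'(N)+\int_{[-N,N)}\frac{p(t)-p(N)}{N-t}\,d\nu(t),\tag{1}
$$

with $b\ge0$ and $\nu$ a finite positive measure. The best subsequent results known to me are the following.

* Franz, Kula and Skalski [FKS, Theorem 10.10] proved the analogue for $S_N^+$.
* De Commer, Freslon and Yamashita [DFY] determined the central states of the non-Kac quantum groups $O_F^+$. The analogue of (1) follows easily from this.
* Central states and generating functionals have a categorical theory [PV, PSV]. In that framework, Ghosh, Jones and Reddy [GJR] determined the central states of free products.
* For $U_N^+$ and $H_N^{s+}$ with $s\ge2$, special families of central generating functionals are known: centralized Gaussian functionals [FFS] and Delhaye's Brownian motions [D1, D2].

The lack of a classification for $U_N^+$ is pointed out in [D1, §3.1]. Table 1 of [D2], from January 2026, lists a Hunt formula as missing for both $U_N^+$ and $H_N^{s+}$. This paper supplies both formulas.

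### Notation

Inner products are linear on the right. For a contraction $T$, put $D_T=(1-T^*T)^{1/2}$.

Let $G$ be a compact quantum group, with Hopf $*$-algebra $\mathcal A=\mathrm{Pol}(G)$, counit $\varepsilon$ and Haar state $h$. A *generating functional* is a hermitian functional $\phi$ with $\phi(1)=0$ and $\phi(a^*a)\ge0$ for $a\in\ker\varepsilon$.

Let $R=R(G)$ be the fusion algebra, with involution $[u]^*=[\bar u]$. Let $d:R\to\mathbb C$ be the quantum dimension character. Define a linear map

$$
E:\mathcal A\to R,\qquad E(u_{ij})=\delta_{ij}\,[u]/d(u)\quad(u\text{ irreducible}).
$$

It is unital, surjective and $*$-preserving, and $d\circ E=\varepsilon$. By [CFK, Proposition 6.9], the central functionals on $\mathcal A$ are exactly those of the form $\ell\circ E$. In the Kac case, $\ell([u])$ is the value of $\ell\circ E$ on the character of $u$.

We call $\ell:R\to\mathbb C$ *generating* if $\ell\circ E$ is a generating functional. We call it *local* if it vanishes on $(\ker d)^3$. In (1), locality means $\nu=0$.

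### New results

Let $F\in GL_N(\mathbb C)$ with $N\ge2$, let $u$ be the fundamental representation of $U_F^+$, and put $y=[u]/d(u)$. Write $y^+=y$ and $y^-=y^*$, and likewise for operators. The words $w=y^{e_1}\cdots y^{e_n}$ with $e_j=\pm$ form a basis of $R(U_F^+)$. Put $\deg w=\sum_je_j$.

A *Lévy datum* $(H,T,\xi,\zeta)$ consists of a Hilbert space $H$ (possibly zero), a contraction $T$ on $H$ with $\ker(1-T)=0$, and vectors $\xi\in H$ and $\zeta\in\overline{\operatorname{ran}}\,D_T$. We require that

$$
\xi_+=\xi,\qquad \xi_-=-T^*\xi-D_T\zeta
$$

generate $H$ under $T$ and $T^*$.

**Theorem A.** *The central generating functionals on $U_F^+$ are exactly the $\ell\circ E$ where, for $w=y^{e_1}\cdots y^{e_n}$,*

$$
\begin{aligned}
\ell(w)={}&i\lambda\deg w-bn-c\,(\deg w)^2\\
&-\frac n2\big(\|\xi\|^2+\|\zeta\|^2\big)+\sum_{j<k}\big\langle\xi_{-e_j},\,T^{e_{j+1}}\cdots T^{e_{k-1}}\xi_{e_k}\big\rangle .
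\end{aligned}\tag{2}
$$

*Here $\lambda\in\mathbb R$, $b,c\ge0$, and $(H,T,\xi,\zeta)$ is a Lévy datum. The functional determines $\lambda,b,c$, and it determines the datum up to unitary equivalence. It is local if and only if $H=0$.*

Thus the two-parameter family of Brownian motions on $U_N^+$ proposed in [D1] is, up to drift, the set of all local central generating functionals. Proposition 9 shows that the second line of (2) is not in general a superposition of jumps.

The general results use Schürmann triples. Let $\mathcal D$ be a unital $*$-algebra with a character $\epsilon$. A *triple* $(\pi,\eta,\ell)$ of $\mathcal D$ on $H$ consists of a unital $*$-representation $\pi:\mathcal D\to B(H)$, a linear map $\eta:\mathcal D\to H$ and a hermitian functional $\ell$, such that

$$
\eta(aa')=\pi(a)\eta(a')+\eta(a)\epsilon(a'),\qquad
\ell(aa')=\epsilon(a)\ell(a')+\langle\eta(a^*),\eta(a')\rangle+\ell(a)\epsilon(a').
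$$

It is *minimal* if $\eta(\mathcal D)$ is dense. A triple is determined by its values on generators. In particular, if all $\epsilon(a_j)=1$, then

$$
\ell(a_1\cdots a_n)=\sum_j\ell(a_j)+\sum_{j<k}\langle\eta(a_j^*),\pi(a_{j+1}\cdots a_{k-1})\eta(a_k)\rangle.\tag{3}
$$

**Definition.** A triple $(\pi,\eta,\ell)$ of $(R(G),d)$ on $H$ is *admissible* if it has a *dilation*. This means a triple $(\tilde\pi,\tilde\eta,\tilde\ell)$ of $(\mathcal A,\varepsilon)$ on some $\tilde H\supset H$ with

$$
P_H\tilde\pi(\cdot)|_H=\pi\circ E,\qquad P_H\tilde\eta=\eta\circ E,\qquad\tilde\ell=\ell\circ E .
$$

By Proposition 3, central generating functionals correspond bijectively to minimal admissible triples up to unitary equivalence. If $G=\widehat\Gamma$ is the dual of a discrete group, then $R=\mathcal A=\mathbb C\Gamma$ and $E=\mathrm{id}$, so every triple is admissible.

Let $C$ be a C\*-algebra with $4\le\dim C<\infty$. Let $\psi$ be a $\delta$-form on $C$, that is, a faithful state for which the multiplication $\mu$ satisfies $\mu\mu^*=\delta^2$. For any compact quantum group $G$, let $\mathbb W=G\wr_*\mathrm{Aut}^+(C,\psi)$ be the free wreath product [FP]. For $C=\mathbb C^N$ this is $G\wr_*S_N^+$, with $\delta^2=N$.

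Each representation $\alpha$ of $G$ gives a basic representation $u_\alpha$ of $\mathbb W$ on $C\otimes H_\alpha$. Define a linear map $X:R(G)\to R(\mathbb W)$ by $X([\alpha])=[u_\alpha]/\delta^2$. The elements $X([\alpha])$, for $\alpha$ irreducible, freely generate $R(\mathbb W)$.

**Theorem B.** *The admissible triples of $\mathbb W$ on $H$ are exactly those given on generators by*

$$
\begin{aligned}
\pi(X(r))&=V^*\sigma(r)V,\\
\eta(X(r))&=V^*\kappa(r)-d(r)D_V\zeta,\\
\ell(X(r))&=m(r)-d(r)\big(b+\|\zeta\|^2\big).
\end{aligned}\tag{4}
$$

*Here $(\sigma,\kappa,m)$ is an admissible triple of $G$ on a space $K$, $V:H\to K$ is a contraction, $\zeta\in\overline{\operatorname{ran}}\,D_V$ and $b\ge0$. One can take $K$ to be the closed span of $\kappa(R(G))$ and $\sigma(R(G))VH$. The data are then unique up to unitary equivalence.*

The quantum reflection groups are $H_N^{s+}=\widehat{\mathbb Z}_s\wr_*S_N^+$ [BV]. Let $P_0,\dots,P_{s-1}$ be the minimal projections of $\mathbb C\mathbb Z_s$, with $d(P_0)=1$. Then $R(H_N^{s+})$ is freely generated by the self-adjoint elements

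$$
y_j=X(P_j)\quad(1\le j<s),\qquad y_s=1-X(1),
$$

all of which lie in $\ker d$.

**Corollary C.** *For $N\ge4$ and $1\le s<\infty$, the central generating functionals on $H_N^{s+}$ are exactly the $\ell\circ E$ with $\ell(1)=0$ and*

$$
\ell(y_j)=b_j+\|\zeta_j\|^2,\qquad
\ell(y_j\,w\,y_k)=\big\langle B_j^{1/2}\zeta_j,\;w(B_1,\dots,B_s)\,B_k^{1/2}\zeta_k\big\rangle
$$

*for all words $w$. Here $b_j\ge0$, the $B_j$ are positive operators on a Hilbert space $H$ with $\sum_jB_j\le1$, and $\zeta_j\in\overline{\operatorname{ran}}\,B_j$. One can require the vectors $B_j^{1/2}\zeta_j$ to generate $H$ under $B_1,\dots,B_s$. The data are then unique up to unitary equivalence, and $\ell$ is local if and only if $H=0$.*

So the local cone of $H_N^{s+}$ has exactly $s$ extreme rays. The Brownian motion of [D2] spans one of them, namely $b_1=\dots=b_{s-1}=0$. The case $s=1$ recovers the theorem of [FKS].

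Theorems A and B both rest on the following result.

**Theorem D.** *A triple of $R(*_iG_i)=*_iR(G_i)$ is admissible if and only if its restriction to each $R(G_i)$ is admissible.*

For $\eta=0$ and $\ell=0$, Theorem D is the result of [GJR] on central states. Our proofs also describe the central states of $U_F^+$ and $\mathbb W$, but the novelty claimed here concerns generating functionals.

## 2. Quoted results

Besides Woronowicz's Peter–Weyl theory, we use the following.

**(Q1)** [Sc] Every generating functional on $\mathcal A$ is the functional of a triple. A functional $\phi$ is a generating functional if and only if $\exp_\star(t\phi)$ is a state for all $t\ge0$. Note that $*$-representations of $\mathcal A$ on pre-Hilbert spaces are bounded, since $\mathcal A$ is spanned by entries of unitary matrices.

**(Q2)** [DFY, §2], [PV, §6] A monoidal equivalence of compact quantum groups identifies their pairs $(R,d)$. It preserves the set of $\omega:R\to\mathbb C$ for which $\omega\circ E$ is a state.

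**(Q3)** [Wa] The nontrivial irreducible representations of a free product are the alternating tensor products of nontrivial irreducible representations of the factors. These are pairwise inequivalent.

**(Q4)** For $0<|q|\le1$, let $v$ be the fundamental representation of $SU_q(2)$. Put $\delta=|q|+|q|^{-1}$ and $x=[v]/\delta$, so that $R(SU_q(2))=\mathbb C[x]$. Write $\mathrm{ev}_t$ for evaluation at $x=t$. Then $\mathrm{ev}_t\circ E$ is a state for $2/\delta\le t\le1$ [DFY, §3].

**(Q5)** [Ba], [BDV] We have $R(U_F^+)=\mathbb C\langle y,y^*\rangle$. Let $q+q^{-1}=d(u)$ with $0<q\le1$, and let $z$ be the generator of $\mathrm{Pol}(\mathbb T)=\mathbb C\mathbb Z$. Then $U_F^+$ is monoidally equivalent to the quantum group given by the Hopf $*$-subalgebra of $\mathrm{Pol}(\mathbb T*SU_q(2))$ generated by the $zv_{ij}$. Under this equivalence, $y=zx$.

**(Q6)** [FP, §§4–5], extending [LT]. Let $q+q^{-1}=\delta$ with $0<q\le1$. Then $\mathbb W$ is monoidally equivalent to the quantum group given by the Hopf $*$-subalgebra $\mathcal B\subset\mathrm{Pol}(G*SU_q(2))$ generated by the $v_{ij}av_{kl}$, $a\in\mathrm{Pol}(G)$. The equivalence sends $u_\alpha$ to $v\otimes\alpha\otimes v$, so $X(r)=xrx$. The fusion rules give the free generation stated before Theorem B.

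## 3. Admissible triples

We use Belavkin's matrix form of a triple [Be]. Give $\widehat H=\mathbb C\oplus H\oplus\mathbb C$ the nondegenerate hermitian form

$$
[(s,f,t),(s',f',t')]=\bar st'+\langle f,f'\rangle+\bar ts',
$$

and write $\dagger$ for the corresponding adjoint. For a vector $\xi$, write $\xi^*=\langle\xi,\cdot\rangle$. A triple is the same thing as a unital homomorphism of the form

$$
\rho(a)=\begin{pmatrix}\epsilon(a)&\eta(a^*)^*&\ell(a)\\0&\pi(a)&\eta(a)\\0&0&\epsilon(a)\end{pmatrix}
\quad\text{with}\quad\rho(a^*)=\rho(a)^\dagger .
$$

A triple $\tilde\rho$ of $\mathcal A$ dilates $\rho$ precisely when its compression to $\widehat H$ is $\rho\circ E$. We abbreviate

$$
M(T,\xi,\xi',\gamma)=\begin{pmatrix}1&\xi'^*&\gamma\\0&T&\xi\\0&0&1\end{pmatrix}.
$$

Then $M(T,\xi,\xi',\gamma)^\dagger=M(T^*,\xi',\xi,\bar\gamma)$, and

$$
M(T_1,\xi_1,\xi_1',\gamma_1)\,M(T_2,\xi_2,\xi_2',\gamma_2)
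=M\big(T_1T_2,\;\xi_1+T_1\xi_2,\;\xi_2'+T_2^*\xi_1',\;\gamma_1+\gamma_2+\langle\xi_1',\xi_2\rangle\big).\tag{5}
$$

Consequently,

$$
M(U,\xi,-U^*\xi,\gamma)\text{ is }\dagger\text{-unitary if }U\text{ is unitary and }2\operatorname{Re}\gamma=-\|\xi\|^2.\tag{6}
$$

Call a representation $\pi$ of $R$ *admissible* if $(\pi,0,0)$ is. Its dilation then has $\tilde\ell=0$, hence $\tilde\eta=0$. Three permanence properties follow from the definition.

* **(P1)** The direct sum of an admissible triple and any family of admissible representations is admissible. Conversely, if the direct sum of a triple and a representation is admissible, then so is the triple.
* **(P2)** Admissibility passes to the fusion algebra of a Hopf $*$-subalgebra, by restricting the dilation.
* **(P3)** If $\rho$ is admissible, $\xi\in H$ and $Y=M(1,\xi,-\xi,-\frac12\|\xi\|^2)$, then $Y^\dagger\rho(\cdot)Y$ is admissible. Indeed, the same formula defines $Y$ on the dilation space, where $Y$ and $Y^\dagger$ commute with the projection onto $\widehat H$.

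Outside the Kac case, $E$ is not a conditional expectation onto the characters. Quantum characters provide a substitute; compare the Drinfeld double arguments in [DFY, PV].

Let $\mathrm{tr}_u=\operatorname{Tr}(Q_u\,\cdot)$ be the quantum trace of a unitary representation $u$. Our convention for the Woronowicz matrix $Q_u$ is that $(\mathrm{id}\otimes h)(u(Z\otimes1)u^*)=\mathrm{tr}_u(Z)/d(u)$ for irreducible $u$. Invariance of $h$ then gives

$$
(\mathrm{tr}_u\otimes\mathrm{id})(u(Z\otimes1)u^*)=\mathrm{tr}_u(Z)1.\tag{7}
$$

Also $\mathrm{tr}_u(1)=d(u)$ and $\mathrm{tr}_{u\otimes u'}=\mathrm{tr}_u\otimes\mathrm{tr}_{u'}$. Hence

$$
\theta:R\to\mathcal A,\qquad\theta([u])=(\mathrm{tr}_u\otimes\mathrm{id})(u)
$$

is a unital homomorphism with $E\theta=\mathrm{id}$ and $\varepsilon\theta=d$. It need not preserve the involution.

**Lemma 1.** *For $r,r'\in R$ and $a\in\mathcal A$, we have $E(\theta(r)^*a\,\theta(r'))=r^*E(a)r'$.*

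*Proof.* Since $E$ preserves $*$, it suffices to show that $E(u_{ij}\theta([u']))=\delta_{ij}[u][u']/d(u)$ for irreducible $u,u'$. Let $p_\alpha$ be the isotypic projections of $u\otimes u'$, and $n_\alpha$ the multiplicities. We have $(\mathrm{id}\otimes E)(u\otimes u')=\sum_\alpha p_\alpha\otimes[\alpha]/d(\alpha)$. Therefore

$$
E(u_{ij}\theta([u']))=\sum_\alpha(p'_\alpha)_{ij}\,[\alpha]/d(\alpha),\qquad p'_\alpha=(\mathrm{id}\otimes\mathrm{tr}_{u'})(p_\alpha).
$$

Since $p_\alpha$ is an intertwiner, $u'_{23}\,p_\alpha\,u'^*_{23}=u_{13}^*\,p_\alpha\,u_{13}$. Applying $\mathrm{tr}_{u'}$ to the second leg and using (7) shows that $p'_\alpha$ commutes with $u$. So $p'_\alpha$ is a scalar. Applying $\mathrm{tr}_u$ identifies this scalar as $n_\alpha d(\alpha)/d(u)$, which proves the claim. ∎

**Lemma 2.** *Let $(\tilde\pi,\tilde\eta,\tilde\ell)$ be a triple of $\mathcal A$ on $\tilde H$, and let $H'\subset\tilde H$ be a subspace. Suppose that $\tilde\ell$, $\langle f,\tilde\eta(\cdot)\rangle$ and $\langle f,\tilde\pi(\cdot)f'\rangle$ are central for all $f,f'\in H'$. Let $H$ be the closed span of $\tilde\eta(\theta R)$ and $\tilde\pi(\theta R)H'$. Then $(\tilde\pi\theta|_H,\tilde\eta\theta,\tilde\ell\theta)$ is a triple of $R$ on $H$, and the given triple dilates it.*

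*Proof.* The space $\widehat H$ is the closed span of $\tilde\rho(\theta R)\widehat{H'}$. So $\rho(r)=\tilde\rho(\theta r)|_{\widehat H}$ defines a unital homomorphism.

For $f,f'\in\widehat{H'}$, the functional $[f,\tilde\rho(\cdot)f']$ vanishes on $\ker E$ by hypothesis. By Lemma 1, so does

$$
a\mapsto[\tilde\rho(\theta r)f,\;\tilde\rho(a)\tilde\rho(\theta r')f']=[f,\;\tilde\rho(\theta(r)^*a\,\theta(r'))f'].
$$

Thus the compression of $\tilde\rho$ to $\widehat H$ vanishes on $\ker E$. Since $a-\theta Ea\in\ker E$, the compression of $\tilde\rho(a)$ equals $\rho(Ea)$. Compression commutes with $\dagger$, and $E$ is onto and $*$-preserving. Hence $\rho(r^*)=\rho(r)^\dagger$. ∎

**Proposition 3.**

1. *A functional $\ell$ on $R$ is generating if and only if it is the functional of an admissible triple. The triple can be chosen minimal, and is then unique up to unitary equivalence.*
2. *A triple of $R$ is admissible if and only if $\ell$ is generating and $\langle f,\pi(E(\cdot))f\rangle$ is positive on $\mathcal A$ for every $f\in H$.*
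3. *Admissibility is invariant under monoidal equivalence.*

*Proof.* (1) A dilation shows that $\ell$ is generating. Conversely, apply Lemma 2 with $H'=0$ to a triple of $\ell\circ E$. This gives a minimal admissible triple. Uniqueness follows from $\langle\eta(r),\eta(r')\rangle=\ell(r^*r')$ for $r,r'\in\ker d$.

(2) Necessity is clear. For sufficiency, decompose $H$ into the invariant subspace $\overline{\eta(R)}$ and a family of cyclic subspaces. The first summand is admissible by (1).

Let $f$ be the cyclic vector of another summand, and let $(\tilde\pi,\Omega)$ be the GNS representation of $\langle f,\pi(E(\cdot))f\rangle$. Apply Lemma 2 to $(\tilde\pi,0,0)$ and $H'=\mathbb C\Omega$. The result is an admissible cyclic representation of $R$ with the same vector functional as $f$. So this summand is admissible too. Now use (P1).

(3) The functional $\exp_\star(t\,\ell\circ E)$ is central, with value $\delta_{ij}\exp(t\ell([u])/d(u))$ on $u_{ij}$ for irreducible $u$. So both conditions in (2) are invariant, by (Q1) and (Q2). ∎

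We may therefore work in the models (Q5) and (Q6).

For a triple of $R$, define an operator on $\mathbb C\oplus H$ by

$$
\Psi(r)=\begin{pmatrix}\ell(r)&\eta(r^*)^*\\ \eta(r)&\pi(r)\end{pmatrix}.
$$

**Lemma 4.** *Let $u$ be irreducible and $y=[u]/d(u)$. Every admissible triple satisfies $\Psi(1-y^*y)\ge0$ and $\Psi(2-y-y^*)\ge0$.*

*Proof.* For $a\in\ker\varepsilon$, the quadratic form of $\Psi(E(a^*a))$ at $(t,f)$ equals $\|t\tilde\eta(a)+\tilde\pi(a)f\|^2\ge0$.

Take $a_k=u_{k1}-\delta_{k1}\theta(y)\in\ker\varepsilon$. Unitarity of $u$ and Lemma 1 give $\sum_kE(a_k^*a_k)=1-y^*y$. Taking $a_k=u_{k1}-\delta_{k1}$ instead gives $2-y-y^*$. ∎

We will repeatedly use the following elementary fact. For an operator $B\ge0$,

$$
\begin{pmatrix}\gamma&\xi^*\\ \xi&B\end{pmatrix}\ge0
\iff
\xi=B^{1/2}\zeta\ \text{ and }\ \gamma=b+\|\zeta\|^2\ \text{ for some }\zeta\in\overline{\operatorname{ran}}\,B,\ b\ge0.\tag{8}
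$$

Moreover $\zeta$ and $b$ are unique. Indeed, positivity means that $\gamma\ge0$ and $|\langle\xi,f\rangle|^2\le\gamma\|B^{1/2}f\|^2$ for all $f$. The Riesz representation theorem then gives (8).

## 4. Free products: proof of Theorem D

Necessity is (P2). For sufficiency we adapt to triples the dilation behind Boca's theorem on free products of completely positive maps [Bo, DK].

Let $\rho$ be a triple on $H$. Let $\tilde\rho_i$ be a dilation of $\rho|_{R(G_i)}$, acting on $H\oplus H_i$. Let $\lambda_i$ be the GNS representation of the Haar state $h_i$, acting on $L_i=\mathbb C\Omega_i\oplus L_i^\circ$. Put

$$
\mathcal F=\bigoplus_{n\ge1}\ \bigoplus_{i_1,\dots,i_n}L^\circ_{i_1}\otimes\cdots\otimes L^\circ_{i_{n-1}}\otimes H_{i_n},
$$

where consecutive indices are distinct. Let $\mathcal F_i$ be the sum of the terms with $i_1=i$, and let $\mathcal F_i'=\mathcal F\ominus\mathcal F_i$. Then $\mathcal F_i=H_i\oplus(L_i^\circ\otimes\mathcal F_i')$. Identifying $\mathcal F_i'$ with $\Omega_i\otimes\mathcal F_i'$, we obtain for each $i$

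$$
H\oplus\mathcal F=(H\oplus H_i)\oplus(L_i\otimes\mathcal F_i').
$$

On this space, take the direct sum of the triple $\tilde\rho_i$ and the representation $\lambda_i\otimes1$. By the universal property of the free product, these triples combine into a triple $\tilde\rho$ of $*_i\mathrm{Pol}(G_i)$ on $H\oplus\mathcal F$.

Let $a\in\ker h_i$ and $f\in\widehat H$. The dilation property and the relation $\lambda_i(a)\Omega_i\in L_i^\circ$ give

$$
\tilde\rho(a)f\in\rho(Ea)f+\mathcal F_i,\qquad\tilde\rho(a)\mathcal F_i'\subset\mathcal F_i .
$$

Now let $a_k\in\ker h_{i_k}$, with consecutive indices distinct. By induction on $n$,

$$
\tilde\rho(a_1\cdots a_n)f\in\rho(Ea_1)\cdots\rho(Ea_n)f+\mathcal F_{i_1}.
$$

By (Q3), $E(a_1\cdots a_n)=E(a_1)\cdots E(a_n)$. These products and $1$ span the free product. So the compression of $\tilde\rho$ to $\widehat H$ is $\rho\circ E$. ∎

## 5. The building block $SU_q(2)$

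The next proposition is essentially known from [CFK, DFY]. We need it in operator form.

**Proposition 5.** *A triple of $R(SU_q(2))=\mathbb C[x]$ is admissible if and only if $\|\pi(x)\|\le1$ and $\Psi(1-x)\ge0$.*

*Proof.* Necessity follows from Lemma 4.

For sufficiency, we first check that $\mathrm{ev}_t\circ E$ is a state for every $t\in[-1,1]$. For $|t|\ge2/\delta$, use (Q4) and the $*$-algebra automorphism $v\mapsto-v$. For the remaining $t$, recall that $h(a)=\int E(a)\,d\mu$, where $\mu$ is the semicircle law on $[-2/\delta,2/\delta]$. By Lemma 1,

$$
\int|r|^2E(a^*a)\,d\mu=h(\theta(r)^*a^*a\,\theta(r))\ge0
$$

for every polynomial $r$. Hence $E(a^*a)\ge0$ on that interval too.

Let $A=\pi(x)$. By the spectral theorem, every $\langle f,\pi(E(\cdot))f\rangle$ is positive. By (8),

$$
\eta(x)=-(1-A)^{1/2}\zeta,\qquad\ell(x)=-b-\|\zeta\|^2,
$$

with $b\ge0$ and $\zeta\perp\ker(1-A)$. Let $\nu$ be the spectral measure of $A$ at $\zeta$. Writing a polynomial as $p=p(1)+p'(1)(x-1)+(x-1)^2g$, we get

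$$
\ell(p)=\ell(x)p'(1)+\langle\eta(x),g(A)\eta(x)\rangle
=-b\,p'(1)+\int_{[-1,1)}\frac{p(t)-p(1)}{1-t}\,d\nu(t).
$$

This is a pointwise limit of positive combinations of the generating functionals $\mathrm{ev}_t-\mathrm{ev}_1$, so it is generating. Proposition 3(2) finishes the proof. ∎

**Lemma 6.** *Let $0\le A\le1$ on $H$, $\zeta\in H$ and $b\ge0$. There is an admissible triple of $SU_q(2)$ sending $x$ to $S=M(A,\xi_0,\xi_0,\gamma)$, where*

$$
(1+A)\xi_0=-D_A\zeta,\qquad2\gamma+\|\xi_0\|^2=-b-\|\zeta\|^2.\tag{9}
$$

*Proof.* Put $\zeta'=(1+A)^{-1/2}\zeta$, $\xi_0=-(1-A)^{1/2}\zeta'$ and $\gamma=-b/2-\|\zeta'\|^2$. The quadratic form of $\Psi(1-x)$ at $(t,f)$ is $\frac b2|t|^2+\|t\zeta'+(1-A)^{1/2}f\|^2$. So the triple is admissible by Proposition 5. The first identity in (9) is immediate. The second follows from $2\|\zeta'\|^2-\|\xi_0\|^2=\langle\zeta',(1+A)\zeta'\rangle=\|\zeta\|^2$. ∎

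## 6. Free unitary quantum groups

**Theorem 7.** *A triple of $R(U_F^+)=\mathbb C\langle y,y^*\rangle$ is admissible if and only if $\Psi(1-y^*y)\ge0$.*

This inequality has the same form as the contractivity condition for generators in quantum stochastic calculus.

*Proof.* Necessity is Lemma 4. For sufficiency, write $\rho(y)=M(T,\xi_+,\xi_-,\ell(y))$. Then

$$
\eta(y^*y)=T^*\xi_++\xi_-,\qquad\ell(y^*y)=2\operatorname{Re}\ell(y)+\|\xi_+\|^2 .
$$

By (8), the hypothesis says exactly that $\|T\|\le1$ and

$$
T^*\xi_++\xi_-=-D_T\zeta,\qquad2\operatorname{Re}\ell(y)+\|\xi_+\|^2=-2b-\|\zeta\|^2,\tag{10}
$$

for unique $\zeta\in\overline{\operatorname{ran}}\,D_T$ and $b\ge0$. We will construct a polar decomposition $\rho(y)=ZS$.

By (P1) we may add a large infinite multiple of the representation $y\mapsto0$. Then $\dim\ker T=\dim\ker T^*$, so $T=UA$ with $U$ unitary and $A=|T|$. Note that $D_A=D_T$.

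Take $S=M(A,\xi_0,\xi_0,\gamma)$ from Lemma 6, applied to $A$, $\zeta$ and $2b$. Put

$$
\xi_1=\xi_+-U\xi_0,\qquad
\gamma_1=\ell(y)-\gamma+\langle U^*\xi_1,\xi_0\rangle,\qquad
Z=M(U,\xi_1,-U^*\xi_1,\gamma_1).
$$

By (9) and (10),

$$
\xi_0-AU^*\xi_1=(1+A)\xi_0-T^*\xi_+=\xi_- .
$$

So (5) gives $ZS=\rho(y)$. Equations (9) and (10) also give $2\operatorname{Re}\ell(y)-2\gamma=\|\xi_0\|^2-\|\xi_+\|^2$. Hence

$$
2\operatorname{Re}\gamma_1=-\|\xi_+\|^2-\|\xi_0\|^2+2\operatorname{Re}\langle\xi_+,U\xi_0\rangle=-\|\xi_1\|^2 .
$$

By (6), $Z$ is $\dagger$-unitary. So $z\mapsto Z$ defines a triple of $\mathbb C\mathbb Z$, which is admissible because $\mathbb T$ is a group dual.

By Theorem D, the assignment $z\mapsto Z$, $x\mapsto S$ is an admissible triple of $\mathbb T*SU_q(2)$. It sends $y=zx$ to $\rho(y)$. By (P2) and (Q5), $\rho$ is admissible. ∎

**Corollary 8.** *The central positive functionals on $U_F^+$ are the $\omega\circ E$ with $\omega(p)=\langle f,p(T,T^*)f\rangle$, for a contraction $T$ and a vector $f$.*

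*Proof.* Lemma 2, applied to GNS representations, shows that these $\omega$ are the vector functionals of admissible representations. Apply Theorem 7 with $\eta=0$ and $\ell=0$. ∎

**Proof of Theorem A.** By Theorem 7 and (10), admissible triples on $H$ correspond bijectively to tuples $(T,\xi,\zeta,b,\lambda)$. Here $T$ is any contraction, $\xi=\xi_+\in H$, $\zeta\in\overline{\operatorname{ran}}\,D_T$, $b\ge0$, $\lambda\in\mathbb R$, and

$$
\ell(y)=i\lambda-b-\tfrac12\big(\|\xi\|^2+\|\zeta\|^2\big).
$$

Formula (3) then gives (2) with $c=0$. Since $\ker d=R(y-1)+R(y^*-1)$, the triple is minimal exactly when $\xi_+$ and $\xi_-$ generate $H$.

It remains to split off $H_0=\ker(1-T)$. Since $T$ is a contraction, $H_0=\ker(1-T^*)$. So $H_0$ reduces $T$, and $D_T$ vanishes on it. Hence $\zeta\perp H_0$, and the components of $\xi_\pm$ in $H_0$ are $\pm f_0$ for a single vector $f_0$. Their contribution to $\ell(w)$ is

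$$
-\frac n2\|f_0\|^2-\sum_{j<k}e_je_k\|f_0\|^2=-c\,(\deg w)^2,\qquad c=\tfrac12\|f_0\|^2 .
$$

The projection onto $H_0$ lies in the von Neumann algebra generated by $T$. Therefore the triple is minimal if and only if $H_0=\mathbb Cf_0$ and the part on $H_0^\perp$ is a Lévy datum. Existence and uniqueness now follow from Proposition 3(1).

Finally, $\ell(r^*r'r'')=\langle\eta(r),\pi(r')\eta(r'')\rangle$ for $r,r',r''\in\ker d$. So $\ell$ is local if and only if $\pi(\ker d)=0$ in its minimal triple. This means $H_0^\perp=0$. ∎

Call a generating $\ell$ *of classical type* if it is a pointwise convergent sum

$$
\ell=\ell_0+\sum_{k\ge1}\big(\omega_k-\omega_k(1)d+\partial_k\big),
$$

where $\ell_0$ is local and generating, each $\omega_k\circ E$ is positive, and each compensator $\partial_k$ vanishes on $(\ker d)^2$. Every functional (1) is of classical type: cut $[-N,N)$ into intervals bounded away from $N$.

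**Proposition 9.** *On $U_F^+$, set $\ell(1)=0$ and*

$$
\ell(y^{e_1}\cdots y^{e_n})=-1-\#\{j:e_j=e_{j+1}\}\qquad(n\ge1).
$$

*Then $\ell$ is generating but not of classical type.*

*Proof.* This is (2) with $\lambda=b=c=0$, $H=\mathbb C^2$, $T=0$ and $\xi,\zeta$ orthonormal.

Suppose that $\ell$ is of classical type. For $p\in\ker d$ we then have $\ell(p^*p)=\ell_0(p^*p)+\sum_k\omega_k(p^*p)$, and all terms are nonnegative. Take $p_\pm=y^\pm(y^\pm-1)$. Since $\eta(p_\pm)=0$, every term vanishes for $p=p_\pm$.

If $c_0$ is the parameter $c$ of $\ell_0$, then $\ell_0(p_+^*p_+)=2c_0$. So $c_0=0$, and $\ell_0$ vanishes on $(\ker d)^2$.

Represent $\omega_k$ by a contraction $T_k$ and a vector $f$, as in Corollary 8. The vanishing above says that $T_kf$ and $T_k^*f$ lie in $\ker(1-T_k)=\ker(1-T_k^*)$. The projection $P$ onto this space satisfies $PT_k=PT_k^*=P$. Hence $T_kf=Pf=T_k^*f$.

It follows that $\ell(p^*p)=0$ for $p=y-y^*$. But $\ell(p^*p)=\|\xi_+-\xi_-\|^2=2$, a contradiction. ∎

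## 7. Free wreath products

**Proof of Theorem B.** We use the model (Q6), in which $X(r)=xrx$.

*Every triple (4) is admissible.* Add a large infinite-dimensional space to both $H$ and $K$. On it, extend $V$ by $0$ and $\sigma$ by $d(\cdot)1$. This adds a representation as a direct summand to (4), so by (P1) it suffices to treat the enlarged data.

Now $V=U|V|$ for a unitary $U:H\to K$. Identifying $K$ with $H$ through $U$, we may assume that $V=A$ with $0\le A\le1$.

Let $\rho_G$ be the matrix form of $(\sigma,\kappa,m)$. Take $S$ from Lemma 6, applied to $A$, $\zeta$ and $b$. Let $Y=M(1,-\xi_0,\xi_0,-\frac12\|\xi_0\|^2)$. By (5) and (9),

$$
W:=YS=M\big(A,\;0,\;-D_A\zeta,\;-\tfrac12(b+\|\zeta\|^2)\big).
$$

By (P3) and Theorem D, the assignment $r\mapsto Y^\dagger\rho_G(r)Y$, $x\mapsto S$ is an admissible triple of $G*SU_q(2)$. It sends $xrx$ to $W^\dagger\rho_G(r)W$. The $(2,2)$, $(2,3)$ and $(1,3)$ entries of this matrix are

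$$
A\sigma(r)A,\qquad A\kappa(r)-d(r)D_A\zeta,\qquad m(r)-d(r)(b+\|\zeta\|^2).
$$

These are the values in (4), so (P2) proves admissibility.

*Every admissible triple has the form (4).* Let $(\pi,\eta,\ell)$ be admissible, with dilation $(\tilde\pi,\tilde\eta,\tilde\ell)$, a triple of $\mathcal B$ on $\tilde H$. Write $\mathcal A=\mathrm{Pol}(G)$ and $J=X\circ E:\mathcal A\to R(\mathbb W)$. For $a\in\mathcal A$ and $k=1,2$, put

$$
c_k(a)=v_{1k}^*\,a\,\theta(x).
$$

This lies in $\mathcal B$, because $v_{1k}^*$ and $\theta(x)$ are linear combinations of entries of $v$. We have $\varepsilon(c_k(a))=\delta_{1k}\varepsilon(a)$. Unitarity of $v$ and Lemma 1 for $G*SU_q(2)$ give

$$
\sum_kE\big(c_k(a)^*c_k(a')\big)=E\big(\theta(x)^*a^*a'\,\theta(x)\big)=J(a^*a').
$$

Define vectors in $\tilde H\oplus\tilde H$ by

$$
\Lambda(a)=\big(\tilde\eta(c_k(a))\big)_k\quad(a\in\ker\varepsilon),\qquad
\Lambda(a,f)=\big(\tilde\pi(c_k(a))f\big)_k\quad(a\in\mathcal A,\ f\in H).
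$$

Their inner products are

$$
\begin{aligned}
\langle\Lambda(a),\Lambda(a')\rangle&=\ell(J(a^*a')),\\
\langle\Lambda(a,f),\Lambda(a')\rangle&=\langle f,\eta(J(a^*a'))\rangle,\\
\langle\Lambda(a,f),\Lambda(a',f')\rangle&=\langle f,\pi(J(a^*a'))f'\rangle .
\end{aligned}
$$

These depend on $a$ and $a'$ only through $a^*a'$. So left multiplication in the variable $a$ is a well-defined $*$-representation $\sigma'$ of $\mathcal A$ on the span of these vectors. By (Q1) it extends to the closure. Put

$$
\kappa'(a)=\Lambda(a-\varepsilon(a)1),\qquad m'(a)=\ell\big(J(a-\varepsilon(a)1)\big),\qquad Vf=\Lambda(1,f).
$$

Then $(\sigma',\kappa',m')$ is a triple of $\mathcal A$, and

$$
V^*\sigma'(a)V=\pi(J(a)),\qquad V^*\kappa'(a)=\eta(J(a))-\varepsilon(a)\eta(X(1)).
$$

These two maps and $m'$ factor through $E$. So Lemma 2 applies with $H'=VH$. It gives an admissible triple $(\sigma,\kappa,m)$ of $G$ on a space $K\supset VH$, which satisfies the spanning condition of the theorem and

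$$
\begin{aligned}
V^*\sigma(r)V&=\pi(X(r)),\\
V^*\kappa(r)&=\eta(X(r))-d(r)\eta(X(1)),\\
m(r)&=\ell(X(r))-d(r)\ell(X(1)).
\end{aligned}\tag{11}
$$

Next, $v\otimes v=1\oplus v_2$, where $v_2$ is irreducible, self-conjugate and has coefficients in $\mathcal B$. Since

$$
1-X(1)=(1-\delta^{-2})\big(1-[v_2]/d(v_2)\big),
$$

Lemma 4 gives $\Psi(1-X(1))\ge0$. The lower right entry of this matrix is $1-V^*V$, so $V$ is a contraction. By (8),

$$
\eta(X(1))=-D_V\zeta,\qquad\ell(X(1))=-b-\|\zeta\|^2,
$$

for unique $\zeta\in\overline{\operatorname{ran}}\,D_V$ and $b\ge0$. Substituting into (11) gives (4).

*Uniqueness.* Formula (4) at $r=1$ determines $D_V$, $\zeta$ and $b$. It then determines $m$, $V^*\kappa$ and $V^*\sigma(\cdot)V$. These determine all inner products among the vectors $\kappa(r)$ and $\sigma(r)Vf$, which span a dense subspace of $K$. ∎

**Proof of Corollary C.** We claim that a triple is admissible if and only if

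$$
\Psi(y_j)\ge0\quad(1\le j\le s)\qquad\text{and}\qquad\sum_j\pi(y_j)\le1.\tag{12}
$$

Suppose first that the triple has the form (4). For $1\le j<s$, the quadratic form of $\Psi(y_j)$ at $(t,f)$ is $\|t\kappa(P_j)+\sigma(P_j)Vf\|^2$. We have $\Psi(y_s)\ge0$ by (8). Finally, $1-\sum_j\pi(y_j)=V^*\sigma(P_0)V\ge0$.

Conversely, assume (12). Put $B_j=\pi(y_j)$ and $B_0=1-\sum_{j=1}^sB_j$. By (8),

$$
\eta(y_j)=B_j^{1/2}\zeta_j,\qquad\ell(y_j)=b_j+\|\zeta_j\|^2,
$$

for unique $\zeta_j\in\overline{\operatorname{ran}}\,B_j$ and $b_j\ge0$.

Let $K=\bigoplus_{j=0}^{s-1}(H\oplus\mathbb C)$, and let $\sigma(P_j)$ be the projection onto the $j$-th summand. Put $Vf=\big((B_j^{1/2}f,0)\big)_j$, so that $D_V=B_s^{1/2}$. Let $g\in K$ have components $g_0=0$ and $g_j=(\zeta_j,\sqrt{b_j})$ for $1\le j<s$. Put

$$
\kappa(r)=(\sigma(r)-d(r))g,\qquad m(r)=\langle g,\kappa(r)\rangle .
$$

Then $(\sigma,\kappa,m)$ is a triple of $\mathbb C\mathbb Z_s$, hence admissible. With $\zeta=\zeta_s$ and $b=b_s$, formula (4) reproduces the given triple. This proves the claim.

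Since all $y_j$ lie in $\ker d$, we have $\ell(y_jwy_k)=\langle\eta(y_j),\pi(w)\eta(y_k)\rangle$. The formula and its uniqueness follow from Proposition 3(1). As in Theorem A, locality means that all $B_j$ vanish in the minimal triple, which is equivalent to $H=0$. ∎

**Remark.** For $N\ge4$, these results settle the problem for all seven free orthogonal easy quantum groups. By [Ra, We], up to isomorphism these are

$$
O_N^+,\quad S_N^+,\quad H_N^{2+},\quad O_{N-1}^+,\quad O_{N-1}^+*\mathbb Z_2,\quad O_{N-1}^+\times\mathbb Z_2,\quad S_N^+\times\mathbb Z_2 .
$$

The two with noncommutative fusion algebra are covered by Corollary C and Theorem D. For the last two, $\mathrm{Pol}(G\times\mathbb Z_2)=\mathcal A\oplus\mathcal A$. Directly from the definition, its central generating functionals are the maps $(a,a')\mapsto\phi(a)+\omega(a')-\omega(1)\varepsilon(a)$, where $\phi$ is a central generating functional and $\omega$ a central positive functional on $G$.
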